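# A Sharp Stability Criterion for the Interacting New Holographic Dark Energy Model in *f(T)* Gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider new holographic dark energy, $\rho_x=3(\alpha H^2+\beta\dot H)$, coupled to dark matter through $Q=3\delta H\rho_m$, in a flat universe governed by a general $f(T)$. The stability of this model has so far been judged by the sign of $\dot p/\dot\rho$. Here it is decided from the perturbed field equations. We find, at linear order, all covariant forms of $\rho_x$ built from the torsion and its first derivatives. For accelerating solutions dominated by dark energy, we then obtain necessary and sufficient conditions for scalar perturbations to be bounded uniformly in time and wavenumber. A stable form exists if and only if $\delta\le\omega_m+(1-q_\infty)/3$, where $\omega_m$ is the equation of state of dark matter and $q_\infty$ is the final deceleration parameter. This form can be chosen subluminal. Above the threshold, a Lorentz boost of the tetrad grows outside the horizon. With a de Sitter future and $\omega_m<\delta\le\omega_m+2/3$, the usual test always signals instability, although stable forms always exist.

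## 1 Introduction

Supernova observations [1] show that the expansion of the universe is accelerating, and the cause is unknown. One candidate is holographic dark energy (HDE), whose density is fixed by an infrared length [2]. Granda and Oliveros [3] built this length from the local expansion rate, which gives the new HDE density $\rho_x=3(\alpha H^2+\beta\dot H)$. Ricci dark energy [4] is the case $\alpha=2\beta$.

Another possibility is to modify gravity, for example by replacing the torsion scalar $T$ of teleparallel gravity by a function $f(T)$ [5]. Ranjit and Rudra [6] combined the two ideas and coupled the dark energy to dark matter. For $f=T^2$ they solved the Friedmann equation in Bessel functions and studied the cosmological parameters. They concluded that the model is unstable because $v_s^2=\dot p/\dot\rho$ is negative for a power-law scale factor. This test, applied to HDE by Myung [7], remains in use. Gore et al. [8] have recently drawn the same conclusion for a generalized Ricci density in $f(T)$ gravity. It is known, however, that $v_s^2$ need not be the speed of any perturbation (see, e.g., [9]).

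Cardona and Sabogal [10] evolved perturbations of the new HDE in general relativity, with a sound speed prescribed by hand. Feng and Li [11] and Karwan and Thitapura [12] instead imposed the Ricci law $\rho_x\propto R$ on the perturbed spacetime, and the latter authors found a short-wave instability. Perturbations of $f(T)$ gravity with ordinary matter were derived by Li, Sotiriou and Barrow [13] and by Golovnev and Koivisto [14]. They contain a constrained Lorentz boost and show large effects outside the horizon. We use the idea of [11, 12] and the formalism of [14]. We know of no earlier perturbation theory for the new HDE in $f(T)$ gravity.

The purpose of this work is to settle the linear scalar stability of the model of [6], with $f$ left arbitrary. Section 2 treats the background solutions. Section 3 gives the cosmological parameters and a universal bound on $v_s^2$. Section 4 classifies the covariant forms of the density, and derives and applies the stability criterion. Section 5 discusses the results and their limits.

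## 2 Field equations and their solutions

We take $8\pi G=1$ and signature $(-+++)$. For a tetrad $e^A_\mu$ with Levi-Civita derivative $\nabla$, define

$$
\begin{aligned}
K_{\mu\nu\lambda}&=e_{A\nu}\nabla_\mu e^A_\lambda, & T_\lambda&=K^\mu{}_{\mu\lambda},\\
T&=T^\lambda T_\lambda-K^{\mu\nu\lambda}K_{\nu\mu\lambda},\quad & S_{\mu\nu\lambda}&=K_{\mu\nu\lambda}-g_{\mu\nu}T_\lambda+g_{\mu\lambda}T_\nu .
\end{aligned}\tag{1}
$$

Then $R=T+2\nabla_\lambda T^\lambda$. The field equations [13, 14], in the sign convention of [6], are

$$
f_TG_{\mu\nu}+S_{\mu\nu\lambda}\nabla^\lambda f_T+\tfrac12(Tf_T-f)g_{\mu\nu}=\Theta_{\mu\nu},\tag{2}
$$

where $\Theta_{\mu\nu}$ is the total stress tensor. For the flat FRW tetrad $\mathrm{diag}(1,a,a,a)$ we have $T=-6H^2$, and the model is

$$
\tfrac12f-Tf_T=\rho_m+\rho_x,\qquad \rho_x=3(\alpha H^2+\beta\dot H),\tag{3}
$$

$$
\dot\rho_m+3H(1+\omega_m)\rho_m=3\delta H\rho_m .\tag{4}
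$$

The pressure $p_x$ is fixed by conservation of the total energy. We assume that $f$ is smooth, $\beta\neq0$, $\rho_m>0$, $0\le\omega_m\le1/3$ and $0\le\delta<1+\omega_m$.

A prime denotes $d/dx$, where $x=\ln a$. We put

$$
y=H^2,\quad \gamma=3(1+\omega_m-\delta),\quad \epsilon=1+q=-\frac{y'}{2y},\quad \ell=(\ln f_T)',\quad \Omega=\frac{\rho_m}{H^2}.
$$

Then $\rho_m=\rho_{m0}e^{-\gamma x}$, and (3) becomes

$$
\tfrac32\beta y'=P(y)-\rho_m,\qquad P(y)=\left[\tfrac12f-Tf_T\right]_{T=-6y}-3\alpha y .\tag{5}
$$

We call a solution on $[x_0,\infty)$ **regular** if $H>0$, $f_T>0$, $f_{TT}\neq0$, and

* $\epsilon\to\epsilon_\infty<1$ and $\gamma>2\epsilon_\infty$, so that the expansion finally accelerates and $\Omega$ decays exponentially in $x$;
* $\epsilon-\epsilon_\infty$ and $\ell$ are absolutely integrable, so that $f_T$ has a finite positive limit.

These conditions are often automatic. Differentiating (5) gives

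$$
\left[\beta y'\exp\left(-\int\frac{2P_y}{3\beta}dx\right)\right]'=\frac{2\gamma}{3}\rho_m\exp\left(-\int\frac{2P_y}{3\beta}dx\right)>0,\tag{6}
$$

so $y'$ vanishes at most once. If $y$ stays in a compact interval, it therefore has bounded variation and converges to some $y_*$. By (5), $y'$ also converges, so $y'\to0$ and $P(y_*)=0$. Both $\epsilon$ and $\ell=-6f_{TT}y'/f_T$ are then integrable. This proves:

**Result 1.** *If $H$ stays in a compact subinterval of $(0,\infty)$ on which $f_T>0$ and $f_{TT}\ne0$, then the solution is regular and tends to de Sitter space, with $\epsilon_\infty=0$.*

As an example take $f=T+b/T$, a model of the type introduced in [5], with $b>0$ and $0\le\alpha<1$. The function $P=3(1-\alpha)y-b/(4y)$ is increasing and vanishes at $y_*=[b/12(1-\alpha)]^{1/2}$. For $y>y_*$,

$$
\frac{2+\alpha}{3}<f_T<1,\qquad \beta\epsilon=\alpha-1+\frac{\rho_m+b/(4y)}{3y}.\tag{7}
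$$

*Case $\beta<0$.* Here $y'>0$ at $y=y_*$, and $y'<0$ whenever $P(y)>\rho_m(x_0)$. Every solution starting above $y_*$ therefore stays in a compact interval, and Result 1 applies.

*Case $\beta>0$.* Choose $y(x_b)$ so that $P=\rho_m$ at some $x_b$. By (6) this is the global minimum of $y$, and it exceeds $y_*$. The solution exists for all $x$, since $P$ grows only linearly. It cannot converge as $x\to\infty$, so $y\to\infty$. By (7) it is regular, with $\epsilon_\infty=(\alpha-1)/\beta<0$. As $x\to-\infty$, the term $b/(4y)$ is bounded, and variation of constants in (5) gives $y/\rho_m\to\text{const}$ and $q\to\gamma/2-1$. For $\gamma>2$ this solution passes from a decelerating matter era to phantom expansion.

## 3 Some cosmological parameters

### 3.1 Deceleration and EoS parameters

From (5),

$$
q=-1+\frac{\rho_m-P(y)}{3\beta y},\qquad \omega=\frac{2q-1}{3}.\tag{8}
$$

For $f=T^2$ one has $\rho_m+\rho_x=-54H^4<0$ and $f_T<0$. If $\alpha\ge0>\beta$, as for the values quoted in [6], then (8) gives $q<-1$ at all times. (The formula for $q$ printed in [6] omits the derivatives of the Bessel functions.) This choice of $f$ is thus not viable, and we work with $f_T>0$.

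### 3.2 Adiabatic sound speed

The effective density and pressure are $3y$ and $-3y-y'$. The quantity used as a stability test in [6] is therefore

$$
v_s^2=-1-\frac{y''}{3y'}.\tag{9}
$$

Consider a solution as in Result 1, and suppose that $v_s^2\ge\omega_m-\delta+d$ at late times for some $d>0$. Then $(\ln|y'|)'\le-\gamma-3d$, so $y'$ and $y-y_*$ are $O(a^{-\gamma-3d})$. By (5) the same holds for $\rho_m$, which is false. Hence:

**Result 2.** *For every $f$, $\alpha$ and $\beta$, the solutions of Result 1 satisfy $\liminf_{x\to\infty}v_s^2\le\omega_m-\delta$.*

The usual test thus rejects all these solutions once $\delta>\omega_m$. For cold dark matter it rejects every positive coupling.

## 4 Stability analysis

### 4.1 Perturbed tetrad

In the Newtonian gauge the general scalar perturbation is [14]

$$
e^0=(1+\phi)dt+\partial_i\zeta\,dx^i,\qquad e^i=a(1-\psi)dx^i+a^{-1}\partial_i\zeta\,dt .\tag{10}
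$$

The field $\zeta$ is a local boost and does not change the metric. Let $D_i=a^{-1}\partial_i$ and $D^2=D_iD_i$. In the unboosted orthonormal frame, to first order, $K_{0jk}=0$ and

$$
\begin{aligned}
K_{ij0}&=-(H-\dot\psi-H\phi)\delta_{ij}+D_iD_j\zeta,\\
K_{0j0}&=D_j(\dot\zeta-H\zeta-\phi),\qquad K_{ijk}=\delta_{ij}D_k\psi-\delta_{ik}D_j\psi .
\end{aligned}\tag{11}
$$

Write $T^\mu=3\mathcal Hu^\mu$, with $u^\mu$ a future-directed unit vector, and set $\dot{\mathcal H}=u^\mu\nabla_\mu\mathcal H$. From (11), to first order, $T=-6\mathcal H^2$ and

$$
\mathcal H=H-\dot\psi-H\phi-\tfrac13D^2\zeta,\qquad u_j=\frac{D_j(\dot\zeta-H\zeta-\phi+2\psi)}{3H}.\tag{12}
$$

The two scalars

$$
I=R-6\dot{\mathcal H}-12\mathcal H^2,\qquad J=G_{\mu\nu}u^\mu u^\nu-3\mathcal H^2
$$

vanish on every flat FRW tetrad. The identity for $R$ gives $I=6\mathcal H(\nabla\cdot u-3\mathcal H)$ to first order. Also $G_{00}=3H^2+2D^2\psi-6H(\dot\psi+H\phi)$. With (12) we obtain

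$$
I=2D^2(\dot\zeta+2H\zeta-\phi+2\psi),\qquad J=2D^2(\psi+H\zeta).\tag{13}
$$

### 4.2 Covariant forms of the holographic density

Eq. (3) defines $\rho_x$ only on the background. By a **covariant form** we mean a smooth function of the frame components $T^A{}_{BC}$ of the torsion and their first derivatives, with two properties. It is invariant under constant Lorentz transformations and spatial reflections, and it equals $3(\alpha H^2+\beta\dot H)$ on all expanding flat FRW tetrads.

The linearization of such a function about FRW is an $O(3)$-invariant linear form. Under $O(3)$ the torsion decomposes as follows:

* $T^0{}_{0i}$ is a polar vector and $T^0{}_{ij}$ is an axial vector;
* $T^i{}_{0j}$ contains a scalar, an axial vector and a spin-2 part;
* $T^i{}_{jk}$ contains a pseudoscalar, a polar vector and a spin-2 part.

There are therefore at most four invariant linear forms: the scalar, its time derivative, and the divergences of the two polar vectors.

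The linearizations of $\mathcal H,\dot{\mathcal H},I,J$ are four such forms, and they are independent. Indeed, the first two vary independently within the FRW family, where $I=J=0$, and the last two are independent by (13). They therefore form a basis. The values on the FRW family fix the first two coefficients, which proves:

**Result 3.** *To linear order, every covariant form is*

$$
\rho_x=3(\alpha\mathcal H^2+\beta\dot{\mathcal H})+\tfrac12\xi I+\eta J,\tag{14}
$$

*where $\xi$ and $\eta$ are functions of the background values of $H$ and $\dot H$. Every such pair occurs.*

Suppose in addition that $\rho_x$ is a polynomial of mass dimension two. The only invariant linear in derivatives of the torsion is the divergence of $T^\mu$, so $\rho_x$ is a multiple of $R$ plus terms quadratic in the torsion. The latter contribute only to the variation of $\mathcal H$. Hence the **polynomial form** is unique to linear order:

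$$
\rho_x=\left(\beta-\frac\alpha2\right)T+\frac\beta2R,\qquad\text{that is,}\qquad\xi=\beta,\quad\eta=0.\tag{15}
$$

### 4.3 Perturbation equations

Both components are taken to have no anisotropic stress. Dark matter has pressure $w\rho_m$, where $w=\omega_m$, and velocity $u_{m\,i}=\partial_iv$. It receives the energy-momentum $Q^\mu=3\delta\mathcal H\rho_mu_m^\mu$. For a scalar $X$ with first-order part $X^{(1)}$, let $\hat X=X^{(1)}+\dot X\psi/H$ be its perturbation on flat slices.

By (11), the tensor $\Sigma_{\mu\nu}=S_{\mu\nu\lambda}\nabla^\lambda f_T$ has components

$$
\Sigma_{00}=0,\qquad \Sigma_{0j}=2\dot f_TD_j\psi,\qquad \Sigma_{j0}=-2HD_jf_T^{(1)},
$$

and the trace-free part of $\Sigma_{ij}$ is that of $-\dot f_TD_iD_j\zeta$. Since $f_{TT}\ne0$, the antisymmetric part of (2) says that $\hat{\mathcal H}=0$. This equation and the trace-free $ij$ equation read

$$
\dot\psi+H\phi-\frac{\dot H}{H}\psi=-\tfrac13D^2\zeta,\qquad \phi=\psi-\ell H\zeta .\tag{16}
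$$

The $00$ equation is $2f_T[D^2\psi-3H(\dot\psi+H\phi)]+6H^2f_T^{(1)}=\rho^{(1)}$. Using (16) and $\dot\rho=6H\,d(Hf_T)/dt$, it becomes

$$
\hat\rho_m+\hat\rho_x=2f_TD^2(\psi+H\zeta).\tag{17}
$$

Eqs. (16) and (17) are equivalent to Eqs. (6), (9) and (11) of [14].

The remaining scalar equations define the momentum density and the pressure of the dark energy, just as $p_x$ is defined on the background. Its conservation laws then follow from the Bianchi identities, which hold once the antisymmetric equations do [14]. Nothing is divided by $\rho_x+p_x$, so the system is regular at the phantom divide.

Since $\hat{\mathcal H}=0$, the flat-slice perturbation of $\dot{\mathcal H}$ is $-\dot H[\phi+d(\psi/H)/dt]=-\frac13\epsilon HD^2\zeta$. Hence (13) and (14) give

$$
\hat\rho_x=D^2\left[-\beta\epsilon H\zeta+\xi(\dot\zeta+2H\zeta-\phi+2\psi)+2\eta(\psi+H\zeta)\right].\tag{18}
$$

With $\Delta=\hat\rho_m/\rho_m$, the continuity and Euler equations of dark matter are

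$$
\dot\Delta=-D^2[(1+w)v+\delta\zeta],\qquad \dot v=-\phi-\frac{w}{1+w}(\Delta+\gamma\psi-\gamma Hv).\tag{19}
$$

For a mode of wavenumber $k>0$ we introduce the dimensionless quantities

$$
\kappa=\frac{k}{aH},\qquad\Psi=\kappa\psi,\qquad Z=\frac{k\zeta}{a},\qquad U=\frac{kv}{a},\qquad\Pi=-\frac{\Omega\Delta}{\kappa}.
$$

Here $\Psi$ is the gradient of the potential in Hubble units, $Z$ is the rapidity of the boost, and $U$ is the velocity of dark matter. Put $N=2(f_T-\eta)$ and $\theta=1-w\gamma/(1+w)$, so that $\theta\ge0$. Using $\kappa'=(\epsilon-1)\kappa$, Eqs. (16)–(19) become the closed system

$$
\Psi'=-2\Psi+\left(\ell+\tfrac13\kappa^2\right)Z,\tag{20}
$$

$$
\xi\left[Z'+(3+\ell)Z+\Psi\right]=N(\Psi+Z)+\beta\epsilon Z-\Pi,\tag{21}
$$

$$
U'=-\theta U-(2-\theta)\Psi+\ell Z-\frac{w}{1+w}\kappa\Delta,\tag{22}
$$

$$
\Delta'=\kappa[(1+w)U+\delta Z].\tag{23}
$$

The last equation is equivalent to

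$$
\Pi'=(1+\epsilon-\gamma)\Pi-\Omega[(1+w)U+\delta Z].\tag{24}
$$

By (12), the velocity of the torsion vector relative to dark matter is $\tau=\frac13(Z'+\ell Z+\Psi)-U$. Eq. (21) then gives

$$
\Pi=N(\Psi+Z)+\beta\epsilon Z-3\xi(\tau+U+Z).\tag{25}
$$

Thus $\Pi$ can grow only if one of the geometric amplitudes $\Psi,Z,U,\tau$ grows.

### 4.4 Stability criterion

We call a covariant form **admissible** if $\xi'$ and $\eta'$ are absolutely integrable (for example, if $\xi$ and $\eta$ are constant) and it has one of the following two types.

*Wave type:* $\inf|\xi|>0$. Eq. (21) becomes

$$
Z'=-(\Gamma+\ell)Z-3c^2\Psi-\frac\Pi\xi,\qquad c^2=\frac13\left(1-\frac N\xi\right),\qquad\Gamma=2+3c^2-\frac{\beta\epsilon}{\xi}.\tag{26}
$$

By (20) and (26), short waves of dark energy travel with speed $c$.

*Diffusive type:* $\xi\equiv0$, $\inf|N|>0$ and $\inf|N+\beta\epsilon|>0$. Eq. (21) becomes

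$$
Z=-\chi\left(\Psi-\frac\Pi N\right),\qquad\chi=\frac{N}{N+\beta\epsilon}.\tag{27}
$$

We measure a perturbation by

$$
M=|\Psi|+|U|+|\Pi|+w|\Delta|+(1+\kappa)|Z|,
$$

omitting the last term for the diffusive type, where $Z$ is not an independent variable. The model is **stable** if there is one constant $C$ such that

$$
M(x)\le C\,M(x_1)\tag{28}
$$

for all solutions, all $k>0$ and all $x\ge x_1\ge x_0$. For $w=0$, Eqs. (23) and (28) also give $|\Delta(x)-\Delta(x_1)|\le C\kappa(x_1)M(x_1)$, with the loss of one derivative that is usual for dust.

The relevant bound on the coupling is

$$
\delta\le\omega_m+\frac{1-q_\infty}{3},\qquad\text{equivalently}\qquad\sigma\equiv1+\epsilon_\infty-\gamma\le0.\tag{29}
$$

**Result 4.** *For a regular solution and an admissible form, the following hold.*

1. *If $c^2<0$ at some time, or if $\chi<0$, the problem is ill posed: the amplification over a fixed time interval is at least exponential in $k$.*
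2. *For the wave type with $\inf c^2>0$ and $\Gamma_\infty=\lim\Gamma\neq0$, the model is stable if and only if $\Gamma_\infty>0$ and (29) holds.*
3. *For the diffusive type with $\chi>0$, the model is stable if and only if (29) holds.*
4. *If (29) fails, then for every $k>0$ there is a perturbation growing as $a^{\sigma+o(1)}$.*

We derive this in the next two subsections. The coefficients are real, so it suffices to consider real solutions. The constant $C$ may change from line to line, but it never depends on $k$, $x$ or $x_1$.

### 4.5 Uniform bound on all scales

Assume (29), together with either $\inf c^2>0$ and $\Gamma_\infty>0$, or $\chi>0$. Put

$$
g=|\ell|+\Omega+|\epsilon-\epsilon_\infty|+|\xi'|+|\eta'|,\qquad L(x)=M(x_1)+\int_{x_1}^xgM\,dx .
$$

The function $g$ is integrable, and $|N'|$ and $|(c^2)'|$ are bounded by $Cg$. It is enough to show that $M\le CL$, because Gronwall's inequality then gives (28).

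We use the following elementary fact. Let $Y\ge0$ satisfy $Y'\le-hY+F$, where $h(x)$ is continuous with a positive limit, and let $Y(x_1)\le CM(x_1)$. The associated kernel decays exponentially. Therefore $F\le C(L+gM)$ implies $Y\le CL$, and $F\le CgM$ implies in addition $\int_{x_1}^xY\le CL$.

*Step 1: the source.* By (29), $1+\epsilon-\gamma\le g$. Hence (24) gives $|\Pi|'\le CgM$, and so $|\Pi|\le CL$.

*Step 2: dark energy, wave type.* Put $W=\kappa Z$. Let $\Phi=\Psi$ if $w>0$, and $\Phi=\Psi+\Pi/(3c^2\xi)$ if $w=0$. From (20), (24) and (26),

$$
\Phi'=-2\Phi+\tfrac13\kappa W+r_1,\qquad W'=-(\Gamma+1-\epsilon)W-3c^2\kappa\Phi+r_2 .\tag{30}
$$

If $w>0$, then $r_1=\ell Z$ and $r_2=-\ell W+\Omega\Delta/\xi$, and both are bounded by $CgM$. If $w=0$, then

$$
r_1=\ell Z+\frac{2\Pi}{3c^2\xi}+\left(\frac{\Pi}{3c^2\xi}\right)',\qquad r_2=-\ell W,
$$

and both are bounded by $C(|\Pi|+gM)$.

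The terms proportional to $\kappa$ cancel in the derivative of $E=(9c^2\Phi^2+W^2)^{1/2}$, which leaves

$$
E'\le-\min(2,\Gamma+1-\epsilon)\,E+C(|r_1|+|r_2|+gM).
$$

The damping coefficient has a positive limit. Hence $|\Psi|+\kappa|Z|\le CL$, and for $w>0$ also

$$
\int_{x_1}^x(|\Psi|+\kappa|Z|)\,dx\le CL .\tag{31}
$$

Finally, (26) gives $|Z|'\le-\Gamma|Z|+C(L+gM)$, so $|Z|\le CL$.

*Step 2′: dark energy, diffusive type.* Put $\Phi=\Psi-\Pi/N$. From (20), (24) and (27),

$$
\Phi'=-\left(2+\tfrac13\chi\kappa^2\right)\Phi+r,\qquad|r|\le C(|\Pi|+gM).\tag{32}
$$

Hence $|\Phi|$, $|\Psi|$ and $|Z|$ are bounded by $CL$.

For $w>0$, apply (32) to $j|\Phi|$, where $j=\kappa/(1+\kappa)$. We have $j'\le gj$ and $j|\Pi|\le\Omega|\Delta|\le CgM$. Also $j(1+\kappa^2)\ge\frac12(\kappa+\kappa^2)$ and $\inf\chi>0$. Integration therefore gives

$$
\int_{x_1}^x(\kappa+\kappa^2)|Z|\,dx\le CL .
$$

Inserting this in (20) bounds $\int|\Psi|$ by $CL$, so (31) holds again.

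*Step 3: dark matter.* If $w=0$, then (22) reads $U'=-U-\Psi+\ell Z$, so $|U|\le CL$. If $w>0$, put

$$
E_m=\left[U^2+\frac{w\Delta^2}{(1+w)^2}\right]^{1/2}.
$$

The terms $\kappa U\Delta$ from (22) and (23) cancel in its derivative. Since $\theta\ge0$,

$$
E_m'\le C(|\Psi|+\kappa|Z|+gM),\tag{33}
$$

and (31) gives $E_m\le CL$.

Together these steps give $M\le CL$. This proves sufficiency in items 2 and 3, including the case of equality in (29).

### 4.6 Growing modes

*Short waves.* Fix a compact interval on which $c^2<0$, and take $k$ large. Eqs. (30) still hold there. With $|c|=\sqrt{-c^2}$, the combinations $Y_\pm=3|c|\Phi\pm W$ satisfy

$$
Y_\pm'=\pm|c|\kappa Y_\pm+O(M).
$$

Let $B=|Y_-|+|\Pi|+E_m$. By (24) and (33), the latter being valid also for $w=0$, we have $B'\le CM$. Moreover $M\le C(|Y_+|+B)$. As long as $|Y_+|>B$, it follows that

$$
(|Y_+|-B)'\ge(|c|\kappa-C)|Y_+| .
$$

Data with $B=0$ and $Y_+\ne0$ therefore keep $|Y_+|>B$, and they grow at least as $\exp\int(|c|\kappa-C)dx$.

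If $\chi<0$, use (32) in the same way, with $\Phi$ in place of $Y_+$ and $B=|\Pi|+E_m$. Now $B'\le C\kappa M$, and the growth rate is at least $\frac13|\chi|\kappa^2-C\kappa$. This proves item 1.

*Long waves.* We use Perron's theorem [15]. It states that if $X'=[A+A_1(x)]X$, with $A$ constant and $\int_x^{x+1}\|A_1\|\to0$, then for each eigenvalue of $A$ there is a solution for which $x^{-1}\ln\|X\|$ tends to the real part of that eigenvalue.

Fix $k$, so that $\kappa\to0$. Suppose first that $\sigma>0$, and take $X=(\Pi,\Psi,Z,U)$, omitting $Z$ for the diffusive type. In (22) we have $\kappa\Delta=-(\kappa^2/\Omega)\Pi$. Here $\kappa^2/\Omega\propto a^{\gamma-2}\to0$, because $\gamma<1+\epsilon_\infty<2$. The theorem thus applies. The limiting matrix is triangular, with diagonal $(\sigma,-2,-\Gamma_\infty,-\theta)$, where the third entry is absent for the diffusive type. This proves item 4.

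The eigenvector belonging to $\sigma$ has $\Psi=U=0$. The growth is therefore carried by the boost of the tetrad and the tilt of the torsion vector.

Suppose next that $\sigma\le0$ and $\Gamma_\infty<0$, and take $X=(\Delta,\Psi,Z,U)$. Now $\Omega/\kappa$ has a finite limit, and the limiting matrix is triangular with diagonal $(0,-2,-\Gamma_\infty,-\theta)$. Some solution grows as $a^{|\Gamma_\infty|+o(1)}$. For this solution $M$ is unbounded, since otherwise (23) would also bound $\Delta$. This completes the proof of Result 4.

### 4.7 Applications

*The polynomial form.* For (15),

$$
c^2=\frac13\left(1-\frac{2f_T}{\beta}\right),\qquad\Gamma=2+3c^2-\epsilon .\tag{34}
$$

Here $\Gamma_\infty>0$ follows from $\inf c^2>0$. This form is ill posed if $0<\beta<2f_T$ at any time. If $\beta<0$ or $\beta>2\sup f_T$, it is stable exactly when (29) holds. For $\beta<0$ it is causal ($c\le1$) exactly when $|\beta|\ge f_T$. Setting $f_T=1$ in (34) recovers the speed found for Ricci dark energy in [12].

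*A subluminal form for every $\alpha$ and $\beta$.* Choose a constant $m\ge\max(\sup f_T,|\beta\epsilon_\infty|)$, and take $\xi=-2m/3$ and $\eta=m/3$. This is the form

$$
\rho_x=3(\alpha\mathcal H^2+\beta\dot{\mathcal H})+m\left[\tfrac13(g^{\mu\nu}+u^\mu u^\nu)G_{\mu\nu}+2\dot{\mathcal H}+3\mathcal H^2\right].\tag{35}
$$

It contains no new scale and leaves the background unchanged. From (26),

$$
c^2=\frac{f_T}{m}\in(0,1],\qquad\Gamma_\infty=2+3c_\infty^2+\frac{3\beta\epsilon_\infty}{2m}>0 .
$$

Items 2 and 4 of Result 4 now give our main conclusion.

**Result 5.** *For any $f$, $\alpha$ and $\beta\neq0$, a regular solution has a stable admissible covariant form if and only if $\delta\le\omega_m+(1-q_\infty)/3$. When this holds, the form (35) is stable and has $0<c\le1$.*

A decelerating matter era with $H^2\propto\rho_m$ requires $\gamma>2$. Every regular solution with such an era therefore satisfies the bound.

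*Examples.* Take $f=T+b/T$ with the values $\alpha=0.95$, $\beta=-2.1$ and $\omega_m=0.3$ used in [6]. By (7) and (34), the polynomial form has $0.64<c^2<0.66$ at all times. The threshold is $\delta=29/30$. Of the three couplings considered in [6], $\delta=0$ and $\delta=0.5$ are stable, while $\delta=1$ has a mode growing as $a^{0.1+o(1)}$. For $\delta=0.5$ the model is stable although, by Result 2, $v_s^2<0$ at arbitrarily late times.

Next take the same $f$ with $\alpha=0.95$ and $\beta=0.40$, values obtained in a background fit in general relativity [10]. On the solutions of Section 2 the polynomial form is ill posed. The form (35) with $m=1$ is stable exactly for $\delta\le\omega_m+17/24$. So is the simplest form, $\xi=\eta=0$, since (7) gives $N+\beta\epsilon>(1+5\alpha)/3>0$.

## 5 Discussions

We have replaced the $v_s^2$ test for the interacting new HDE in $f(T)$ gravity by a criterion derived from the perturbed field equations. It holds for general $f$ and on all scales, for de Sitter, power-law and phantom futures, and it uses no quasi-static approximation.

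Stability is controlled by two separate things. At short wavelengths it depends on the covariant form of the density, which the background does not determine. At long wavelengths there is a threshold on the coupling that no admissible form can move. For a de Sitter future the threshold is $\delta=\omega_m+2/3$, whereas the $v_s^2$ test rejects every $\delta>\omega_m$. The growth above the threshold is a late-time effect of the Lorentz mode. It differs from the radiation-era instability of interacting fluids found by Väliviita, Majerotto and Maartens [16].

The derivation in Section 4 uses the holographic law only through $\beta=\frac13\partial\rho_x/\partial\dot H$. Results 3–5 therefore hold for any smooth density $\rho_x(H,\dot H)$, on a regular solution along which this derivative has a finite limit. They are also unchanged if the coupling is written as $\delta\rho_m\nabla\cdot u_m$. That choice replaces $(1+w)U+\delta Z$ by $\gamma U/3$ in (23) and (24), and only alters a weight in $E_m$.

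The results concern linear scalar perturbations with $k>0$ of the two-component model. The homogeneous mode is governed by (5). We have not treated scaling solutions with $\Omega\not\to0$, forms that are not admissible, or the borderline cases $\inf c^2=0$ and $\Gamma_\infty=0$ when (29) holds. As in [6], the dark energy is a phenomenological fluid without an action. Our analysis does not address the strong coupling problem of $f(T)$ gravity [17] or nonlinear stability.
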